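\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
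\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\sloppy

\title[Criteria of the Riesz basis property]
{On criteria of the Riesz basis property for $n\times n$ Dirac type operators with summable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study general two-point boundary value problems for the system
\[
 Ly=-iB(x)^{-1}\bigl(y'+Q(x)y\bigr)=\la y,\qquad B=\diag(\beta_1,\dots,\beta_n),
\]
where $Q$ and the complex weights $\beta_k\neq0$ are merely summable. We prove that the root vectors form a Riesz basis with parentheses of bounded size \textbf{if and only if} each $\beta_k$ has constant argument and the boundary conditions are regular. The weights need not be bounded or separated from each other. For constant arguments and non-regular conditions there is no basis with parentheses of any size, not even a conditional one.

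For constant arguments we also give a criterion for the parentheses to be removable. Unless $B$ is scalar, the root vectors form a Riesz basis for every off-diagonal potential if and only if the boundary conditions are strictly regular; otherwise this fails for a generic potential. As an application, the root functions of an ordinary differential operator form a basis with parentheses only under Birkhoff regular conditions, whatever the multiplicities of the eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Regular boundary conditions for an ordinary differential equation of order $n$ were singled out by G.D.~Birkhoff \cite{Bir}. The root functions of such a problem form a Riesz basis with parentheses (A.A.~Shkalikov \cite{Shk79}). If the conditions are strictly regular, they form an ordinary Riesz basis (V.P.~Mikhailov \cite{Mikh}, G.M.~Keselman \cite{Kes}). In the opposite direction, A.M.~Minkin \cite{Min} derived regularity from the unconditional basis property when the multiplicities of the eigenvalues are bounded; see also \cite{ShiShk}. A.S.~Makin \cite[Section 5.3]{Mak15} pointed out that the multiplicities can be unbounded, so that this theorem leaves the question unsettled even for the Sturm--Liouville operator.

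The subject of this paper is the first order system
\begin{equation}\label{eq:sys}
 Ly:=-iB(x)^{-1}\bigl(y'+Q(x)y\bigr)=\la y,\qquad x\in[0,1],
\end{equation}
with coefficients
\begin{equation}\label{eq:coef}
 B=\diag(\beta_1,\dots,\beta_n),\quad Q\in L^1([0,1];\bC^{n\times n}),\quad
 \beta_k\in L^1[0,1],\quad \beta_k\ne0\ \text{a.e.},
\end{equation}
and boundary conditions (BC)
\begin{equation}\label{eq:bc}
 U(y):=Cy(0)+Dy(1)=0,\qquad C,D\in\bC^{n\times n},\quad\rank(C\ D)=n.
\end{equation}
Let $\fH=\bigoplus_kL^2([0,1];|\beta_k|dx)$. The maximal operator $L_{\max}$ is defined on the absolutely continuous $y$ with $Ly\in\fH$, and $L=L(Q)$ is its restriction by \eqref{eq:bc}. Let $\Phi(x,\la)$ be the matrix solution of \eqref{eq:sys} with $\Phi(0,\la)=I$, and put
\[
 \cU(\la):=C+D\Phi(1,\la),\qquad \Delta(\la):=\det\cU(\la).
\]
If $\Delta\not\equiv0$, then $R(\la)=(L-\la)^{-1}$ is compact, and the eigenvalues of $L$ are the zeros of $\Delta$, with the same multiplicities.

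We say that the root vectors form a \emph{basis with parentheses} if $\Delta\not\equiv0$ and the spectrum can be split into finite sets whose Riesz projections $P_m$ satisfy
\begin{equation}\label{eq:exp}
 \sum\nolimits_m P_mf=f,\qquad f\in\fH .
\end{equation}
Thus parentheses never split a root subspace. If \eqref{eq:exp} converges unconditionally, we have a \emph{Riesz basis with parentheses}. The parentheses are \emph{bounded} if $\sup_m\rank P_m<\infty$. Finally, $L$ has the \emph{Riesz basis property} if bases of the root subspaces can be chosen so that their union is a Riesz basis. Equivalently, \eqref{eq:exp} converges unconditionally for the partition into single points \cite[Chapter VI]{GK}.

Regularity is defined when the weights have constant arguments:
\begin{equation}\label{eq:arg}
 \beta_k(x)=\omega_k|\beta_k(x)|\quad\text{a.e.},\qquad \omega_k=\mathrm{const},\quad k=1,\dots,n.
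\end{equation}
Let $\Sigma$ be the union of the lines $\Im(\la\omega_k)=0$. For $\la\notin\Sigma$ let $\Pi_\la$ be the projection in $\bC^n$ onto the coordinates $k$ with $\Im(\la\omega_k)>0$. Following Birkhoff and Langer \cite{BL}, the BC are called \emph{regular} if
\begin{equation}\label{eq:reg}
 \det\bigl(C\Pi_\la+D(I-\Pi_\la)\bigr)\ne0,\qquad\la\notin\Sigma .
\end{equation}
Regular BC are \emph{strictly regular} if the eigenvalues of $L(0)$ are \emph{asymptotically separated}, that is, all but finitely many of them are simple and their mutual distances are bounded below.

For the $2\times2$ Dirac operator with $Q\in L^2$, the Riesz basis property under strictly regular BC is due to P.~Djakov and B.~Mityagin \cite{DM1}. A.M.~Savchuk and A.A.~Shkalikov \cite{SS} proved it for $Q\in L^1$. Independently, A.A.~Lunyov and M.M.~Malamud \cite[Theorem 1.1]{LM16} proved it for $Q\in L^1$ and constant $B=\diag(b_1,b_2)$ with $b_1<0<b_2$. These papers also obtain a Riesz basis with parentheses for regular BC. In \cite{LM21} both statements were extended to $n\times n$ systems with real weights such that $\beta_k^{\pm1}\in L^\infty$ and any two weights are either identical or uniformly separated. Results of this kind for $n\times n$ systems were also announced by Shkalikov \cite{Shk21a,Shk21b}. Constant complex $B$ with bounded $Q$ and special BC are treated in \cite{LM15}. In a different direction, B.~Mityagin and P.~Siegl \cite{MS} admit certain distributional potentials under Dirichlet BC.

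Less is known about necessary conditions. For well-posed port-Hamiltonian systems, B.~Jacob, J.~Kaiser and H.~Zwart \cite{JKZ} showed that a Riesz basis property is equivalent to the generation of a group. For the $2\times2$ Dirac operator with regular but not strictly regular BC, criteria of the Riesz basis property are given in \cite{DM2,Mak19}. A necessary condition for the convergence of its spectral expansions is given in \cite{Mak25}.

Our first result is a criterion with no hypotheses beyond \eqref{eq:coef} and \eqref{eq:bc}.

\begin{theorem}\label{th:1}
The following statements are equivalent:

\textbf{(a)} the root vectors of $L$ form a Riesz basis with bounded parentheses;

\textbf{(b)} condition \eqref{eq:arg} holds and the BC are regular.

\noindent If \eqref{eq:arg} holds, they are also equivalent to:

\textbf{(c)} the root vectors of $L$ form a basis with parentheses.
\end{theorem}

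In (c) the parentheses may have any size, they may be taken in any order, and the convergence may be conditional.

To decide when the parentheses can be removed, denote by $[F]_\mu$ the largest norm of the coefficients in the principal part of a meromorphic function $F$ at $\mu$.

\begin{theorem}\label{th:2}
Let \eqref{eq:arg} hold. Then $L$ has the Riesz basis property if and only if the BC are regular and $\sup_\mu[\cU^{-1}]_\mu<\infty$.
\end{theorem}

At a simple eigenvalue, $[\cU^{-1}]_\mu=|\adj\cU(\mu)|/|\Delta'(\mu)|$.

Call $Q$ \emph{off-diagonal} if $Q_{jk}=0$ a.e.\ on the set $\{\beta_j=\beta_k\}$ for all $j,k$. Such potentials form a closed subspace $\cQ$ of $L^1$. Call $B$ \emph{scalar} if $\beta_1=\dots=\beta_n$ a.e.

\begin{theorem}\label{th:3}
Let \eqref{eq:arg} hold.

\textbf{(i)} If the BC are strictly regular, then $L(Q)$ has the Riesz basis property for every $Q\in\cQ$.

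\textbf{(ii)} If the BC are not strictly regular and $B$ is not scalar, then the potentials $Q\in\cQ$ for which $L(Q)$ has this property form a set of first category in $\cQ$.
\end{theorem}

In particular, the main theorem of \cite{LM16} admits a converse.

\begin{corollary}\label{cor:22}
Let $B=\diag(b_1,b_2)$ be constant, $b_1<0<b_2$. Then $L(Q)$ has the Riesz basis property for all off-diagonal $Q\in L^1$ if and only if the BC are strictly regular.
\end{corollary}

In the sufficiency statements the new feature is that the weights may be unbounded, may approach zero, and may cross or coincide on arbitrary measurable sets. The main novelty lies in the necessity statements. One case remains open. If the arguments of the weights are not piecewise constant, we exclude Riesz bases with bounded parentheses, but we do not know whether (c) can hold (see Remark~\ref{rem:piece}).

The paper is organized as follows. Section~\ref{sec:sol} contains estimates of solutions; transformation operators are not used. Section~\ref{sec:reg} proves the sufficiency of regularity by contour integration and Hardy space estimates, in the tradition of \cite{Shk79,SS}. Section~\ref{sec:nonreg} proves its necessity by following a space of approximate eigenvectors along a ray. Section~\ref{sec:arg} proves the necessity of \eqref{eq:arg}. Theorems~\ref{th:2} and~\ref{th:3} are proved in Section~\ref{sec:riesz}. In Section~\ref{sec:ode} we remove the restriction on multiplicities from Minkin's theorem.

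\textbf{Notation.} The norms in $\fH$, $L^1$, $C[0,1]$ are $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_\infty$. The norm of a vector or a matrix is $|\cdot|$. The letter $c$ denotes positive constants. We put
\[
 \rho_k(x)=\int_0^x\beta_k,\qquad \tau_k(x)=\int_0^x|\beta_k|,\qquad
 e_k(x,s,\la)=e^{i\la(\rho_k(x)-\rho_k(s))}.
\]
The functions $\tau_k$ are strictly increasing. If \eqref{eq:exp} converges unconditionally, then \cite[Chapter VI]{GK}
\begin{equation}\label{eq:unc}
 \sup_{|\eps_m|\le1}\Bigl\|\sum\eps_mP_m\Bigr\|<\infty,\qquad
 \|f\|^2\asymp\sum\|P_mf\|^2\asymp\sum\|P_m^*f\|^2 .
\end{equation}

\section{Estimates of solutions}\label{sec:sol}

Condition \eqref{eq:arg} is assumed in Sections \ref{sec:sol}, \ref{sec:reg}, \ref{sec:nonreg} and \ref{sec:riesz}.

Let $\Pi$ be a coordinate projection in $\bC^n$. Put $a_k=0$ if $\Pi_{kk}=1$, and $a_k=1$ otherwise. Let $\Gamma y=(y_k(a_k))_k$ and $\Gamma'y=(y_k(1-a_k))_k$. Then
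\[
 U=T\Gamma+T'\Gamma',\qquad T=C\Pi+D(I-\Pi),\qquad T'=C(I-\Pi)+D\Pi .
\]
Put
\[
 E(x,\la)=\diag\bigl(e_k(x,a_k,\la)\bigr),\qquad
 (\cG_\la h)_k(x)=\int_{a_k}^xe_k(x,s,\la)h_k(s)\,ds .
\]
The problem $(L_{\max}-\la)y=f$, $\Gamma y=v$ is equivalent to
\begin{equation}\label{eq:int}
 (I+\cG_\la Q)y=E(\cdot,\la)v+i\cG_\la Bf .
\end{equation}
When $I+\cG_\la Q$ is invertible in $C([0,1];\bC^n)$, we write the solution as $y=Y(\la)v+R^0(\la)f$ and put $M(\la)=U(Y(\la))$. Since $\Gamma Y=I$, the matrix $Y$ is a fundamental matrix, and $M(\la)=\cU(\la)Y(0,\la)$. Wherever $M$ is invertible,
\begin{equation}\label{eq:res}
 R(\la)=R^0(\la)-Y(\la)M(\la)^{-1}UR^0(\la).
\end{equation}

\subsection{Sectors}
Let $d=d(\la)=\dist(\la,\Sigma)=\min_k|\Im(\la\omega_k)|$.

\begin{lemma}\label{lem:sector}
Let $\Pi=\Pi_\la$. For large $d$ the operators $Y(\la)$, $R^0(\la)$ are defined and analytic. As $d\to\infty$,
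\begin{gather*}
 \|R^0f\|_\infty\le cd^{-1/2}\|f\|,\qquad \|R^0f\|\le cd^{-1}\|f\|,\\
 \|(Y-E)v\|_\infty+d^{1/2}\|(Y-E)v\|=o(1)|v|,\qquad M(\la)=T+o(1).
\end{gather*}
The estimates remain valid if $Q$ depends on $\la$ and has a fixed summable majorant.
\end{lemma}

\begin{proof}
On the interval of integration, $|e_k(x,s,\la)|\le e^{-d|\tau_k(x)-\tau_k(s)|}$. By dominated convergence and Dini's theorem,
\[
 \kappa(d):=\max_k\sup_x\int_0^1e^{-d|\tau_k(x)-\tau_k(s)|}|Q(s)|\,ds\to0 .
\]
The norm of $\cG_\la Q$ in $C$ and the norm $\|QE\|_1$ are $O(\kappa(d))$, so \eqref{eq:int} is solved by a Neumann series. Young's inequality in the variable $\tau_k$ gives
\begin{gather*}
 \|\cG_\la h\|_\infty\le c\|h\|_1,\qquad \|\cG_\la h\|\le cd^{-1/2}\|h\|_1,\\
 \|\cG_\la Bf\|_\infty\le cd^{-1/2}\|f\|,\qquad\|\cG_\la Bf\|\le cd^{-1}\|f\|.
\end{gather*}
The bounds for $R^0f=i\cG_\la Bf-\cG_\la QR^0f$ follow, first in $C$ and then in $\fH$. Next, $Y-E=-(I+\cG_\la Q)^{-1}\cG_\la QE$ is $O(\kappa)$ in $C$. Hence $\|QY\|_1=O(\kappa)$, and $Y-E=-\cG_\la QY$ is $O(\kappa d^{-1/2})$ in $\fH$. Finally, $\Gamma'E\to0$, so $M=T+T'\Gamma'Y=T+o(1)$.
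\end{proof}

\subsection{Half-strips}
Fix $h>0$ and a ray $\{te^{i\theta}:t>0\}\subset\Sigma$, and let
\[
 \Omega=\{e^{i\theta}(t+is):\ t>t_0,\ |s|<h\}.
\]
Split the indices $k$ into sets $J_+,J_0,J_-$ according to the sign of $\Im(e^{i\theta}\omega_k)$. Note that $J_0\ne\varnothing$. In $\Omega$ we always take for $\Pi$ the projection onto the coordinates from $J_+\cup J_0$.

\begin{lemma}\label{lem:strip}
If $t_0$ is large, then $Y(\la):\bC^n\to C$ and $R^0(\la):\fH\to C$ are analytic and bounded in $\Omega$. Moreover:

\textbf{(i)} As $\la\to\infty$ in $\Omega$, the $k$th column of $Y-E$ tends to zero uniformly in $x$ if $k\notin J_0$. If $Q\in\cQ$, this holds for all $k$.

\textbf{(ii)} Let $\la_m\in\Omega$ be a sequence with a bounded number of terms in each disc of radius one, and let $|v_m|\le1$. Then
\[
 \sum_m|UR^0(\la_m)f|^2\le c\|f\|^2,\qquad\sum_m|(Y(\la_m)v_m,g)|^2\le c\|g\|^2 .
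\]
\end{lemma}

\begin{proof}
Write $\cG_\la=\cG^0+\cG^1$, where $\cG^0$ consists of the components from $J_0$. It is a Volterra operator with a uniformly bounded kernel, so $\|(\cG^0Q)^j\|\le(c\|Q\|_1)^j/j!$. As in Lemma~\ref{lem:sector}, $\|\cG^1Q\|\to0$. Hence $(I+\cG_\la Q)^{-1}$ exists and is uniformly bounded.

\textbf{(i)} It suffices to show that the relevant entries
\[
 (\cG_\la QE)_{jk}(x)=\int_{a_j}^xe_j(x,s,\la)Q_{jk}(s)e_k(s,a_k,\la)\,ds
\]
tend to zero uniformly. If $j\notin J_0$ or $k\notin J_0$, this follows from $\kappa(d)\to0$. If $j,k\in J_0$, the entry is a bounded factor times $\int_0^xQ_{jk}e^{i\la(\rho_k-\rho_j)}ds$, and the exponential is bounded. If $Q_{jk}$ is the product of $\beta_k-\beta_j$ and a step function, this integral is $O(1/|\la|)$. Such products are dense among the summable functions vanishing on $\{\beta_j=\beta_k\}$.

\textbf{(ii)} Fix $x$ and $k$. Substituting $r=|\tau_k(x)-\tau_k(s)|$, we get
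\[
 (\cG_\la Bf)_k(x)=F(\pm\omega_k\la),\qquad F(\zeta)=\int_0^{\tau_k(1)}\phi(r)e^{i\zeta r}dr,\qquad\|\phi\|_{L^2}\le\|f\|,
\]
where the minus sign is taken for $k\in J_-$. The norm of $F$ in the Hardy space $H^2$ of the half-plane $\Im\zeta>-h-1$ is at most $c\|f\|$. The points $\pm\omega_k\la_m$ lie in a half-strip and in the half-plane $\Im\zeta\ge-h$. A disc of radius $r\ge1$ contains at most $cr$ of them, so they carry a Carleson measure. By Carleson's embedding theorem \cite[Chapter II]{Gar}, the functions $u_m=i\cG_{\la_m}Bf$ satisfy $\sum_m|u_m(x)|^2\le c\|f\|^2$ for every $x$. Since $R^0f=u_m-(I+\cG_{\la_m}Q)^{-1}\cG_{\la_m}Qu_m$, we have
\[
 |(R^0(\la_m)f)(x)|\le|u_m(x)|+c\int_0^1|Q(s)||u_m(s)|\,ds .
\]
Minkowski's inequality gives the first estimate.

For the second, write $Yv=Ev-\cG_\la QYv$. By Fubini's theorem,
\[
 (\cG_\la QYv,g)=\sum_k\int_0^1(QYv)_k(s)\,w_k(s,\la)\,ds,
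\]
where
\[
 w_k(s,\la)=\int_s^{1-a_k}e_k(x,s,\la)\overline{g_k(x)}|\beta_k(x)|\,dx .
\]
The functions $w_k(s,\la)$ and the coefficients of the linear form $v\mapsto(Ev,g)$ are integrals of the same type as $F$. Since $|QYv_m|\le c|Q|$, the same argument applies.
\end{proof}

\section{Regular boundary conditions}\label{sec:reg}

Let the BC be regular. By Lemma~\ref{lem:sector} there is $d_0$ such that $|M(\la)^{-1}|\le c$ for $d(\la)\ge d_0$. For such $\la$, formula \eqref{eq:res} and the same lemma give
\begin{equation}\label{eq:apr}
 \|R(\la)\|\le c/d(\la),\qquad \|y\|_\infty\le c|U(y)|\quad\text{for }y\in\ker(L_{\max}-\la).
\end{equation}
From now on we take $h=d_0+1$ in the definition of the half-strips. We increase $t_0$ whenever necessary. In particular, $d(\la)=|s|$ in $\Omega$.

\begin{lemma}\label{lem:boxes}
In each half-strip $\Omega$ the following hold.

\textbf{(i)} The functions $z\mapsto\det M(e^{i\theta}(t+z))$, $t\to\infty$, form a normal family in the strip $|\Im z|<h$. No limit function vanishes identically.

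\textbf{(ii)} For every $\eps>0$, the matrix $M(\la)^{-1}$ is bounded on the set of $\la\in\Omega$ with $\dist(\la,\sigma(L))\ge\eps$.

\textbf{(iii)} There are $N$ and numbers $t_m\in[m,m+\frac12]$ such that, for large $m$, the rectangle
\[
 \cR_m=\{e^{i\theta}(t+is):\ t_m<t<t_{m+1},\ |s|<d_0\}
\]
contains at most $N$ eigenvalues, counting multiplicity, and $|M^{-1}|\le c$ on $\partial\cR_m$.
\end{lemma}

\begin{proof}
The matrix $M$ is bounded in $\Omega$. Applying \eqref{eq:apr} to $y=Y(\la)v$, we see that $M^{-1}$ is bounded where $d_0\le|s|<h$. This proves (i), and shows that the limit functions have no zeros with $|\Im z|\ge d_0$.

Passing to convergent sequences of translates and using Hurwitz's theorem, we obtain two facts. The number of zeros of $\det M$ in a piece of $\Omega$ of unit length is bounded, and $|\det M|$ is bounded below at distance $\ge\eps$ from the zeros. The second fact gives (ii). By the first, $t_m$ can be chosen so that the segment $t=t_m$ stays at a fixed positive distance from the zeros. This gives (iii).
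\end{proof}

\begin{proposition}\label{prop:suff}
If the BC are regular, the root vectors of $L$ form a Riesz basis with bounded parentheses.
\end{proposition}

\begin{proof}
The rectangles from all the half-strips contain all but finitely many eigenvalues. We put the remaining eigenvalues into one parenthesis. Since $R^0$ is analytic in $\Omega$, the Riesz projection corresponding to $\cR_m$ is
\begin{equation}\label{eq:Pm}
 P_m=\frac1{2\pi i}\oint_{\partial\cR_m}Y(\la)M(\la)^{-1}UR^0(\la)\,d\la .
\end{equation}
Hence, for suitable $\la_m\in\partial\cR_m$ and unit vectors $v_m$,
\[
 |(P_mf,g)|\le c\,|UR^0(\la_m)f|\,|(Y(\la_m)v_m,g)|.
\]
By Lemma~\ref{lem:strip}(ii), $\sum_m|(P_mf,g)|\le c\|f\|\|g\|$, where the sum now runs over all the parentheses. By the Orlicz--Pettis theorem, $\sum P_mf$ converges unconditionally.

Let $f_0=f-\sum P_mf$. All $P_m$ annihilate $f_0$, so $R(\la)f_0$ is entire. It is bounded for $d(\la)\ge d_0$ by \eqref{eq:apr}. It is uniformly bounded on the contours $\partial\cR_m$ by \eqref{eq:res}, and hence inside them. So it is constant, and by \eqref{eq:apr} the constant is zero. Thus $f_0=0$.
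\end{proof}

\section{Non-regular boundary conditions}\label{sec:nonreg}

We start with an abstract lemma. It rests on the familiar fact that an idempotent cannot have a small nonzero norm.

\begin{lemma}\label{lem:abstract}
Let $L$ be a closed operator in a Hilbert space. For $t\ge t_0$ let $\la_t\in\bC$ with $|\la_t|\to\infty$, and let $\cE_t\ne\{0\}$ be finite-dimensional subspaces whose orthogonal projections are norm continuous in $t$. Assume that, for some $c>0$ and $\eps_t\to0$:

\textbf{(i)} for every unit vector $u\in\cE_t$ there is $y\in\dom L$ with
\[
 \|y-u\|+|\la_t|^{-1}\|(L-\la_t)y\|\le\eps_t;
\]

\textbf{(ii)} for every $y\in\dom L$,
\[
 \dist(y,\cE_t)\le\eps_t\|y\|+c|\la_t|^{-1}\|(L-\la_t)y\| .
\]
Then no sequence of Riesz projections of $L$ of finite rank converges strongly to the identity.
\end{lemma}

\begin{proof}
The norms in such a sequence are bounded by some $K$. Let $P$ be a Riesz projection of finite rank with $\|P\|\le K$. The function $\nu(t)=\|P|_{\cE_t}\|$ is continuous.

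Take a unit vector $u\in\cE_t$ and $y$ as in (i). Since $(L-\la_t)Py=P(L-\la_t)y$, condition (ii) applied to $Py$ gives
\[
 \dist(Pu,\cE_t)\le\eta_t:=K\eps_t(2+\eps_t+c).
\]
So $Pu=u'+g$, where $u'\in\cE_t$, $\|u'\|\le\nu(t)$ and $\|g\|\le\eta_t$. From $Pu=P^2u=Pu'+Pg$ we obtain
\[
 \nu(t)\le\nu(t)^2+K\eta_t .
\]
Choose $t_1$ such that $K\eta_t<1/4$ for $t\ge t_1$. This $t_1$ does not depend on $P$, and $\nu(t)\ne1/2$ for $t\ge t_1$.

The operator $LP$ is bounded, and $(|\la_t|-\|LP\|)\|Py\|\le K|\la_t|\eps_t$. Hence $\nu(t)\to0$ as $t\to\infty$. By continuity, $\nu(t_1)<1/2$. Thus $\|Pu\|<1/2$ for a fixed unit vector $u\in\cE_{t_1}$ and every $P$ in the sequence. This contradicts strong convergence to the identity.
\end{proof}

\begin{proposition}\label{prop:nec}
If the BC are not regular, the root vectors of $L$ do not form a basis with parentheses.
\end{proposition}

\begin{proof}
Let $\la=\la_t=te^{i\theta}\notin\Sigma$ run along a ray on which $\det T=0$ for $\Pi=\Pi_\la$. There $d(\la)\asymp t$. Direct computation gives $\|Ev\|\asymp t^{-1/2}|v|$, so by Lemma~\ref{lem:sector}
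\begin{equation}\label{eq:Ynorm}
 \|Y(\pm\la)v\|\asymp t^{-1/2}|v|\qquad\text{for large }t .
\end{equation}
We check the conditions of Lemma~\ref{lem:abstract} for $\cE_t=Y(\la)\ker T$. These spaces depend continuously on $t$.

\textbf{(i)} Let $v\in\ker T$. Then $M(\la)v=o(1)|v|$. Since $\Pi_{-\la}=I-\Pi_\la$, we have $M(-\la)\to T'$. The matrix $(T\ T')$ has the same columns as $(C\ D)$, so its rank is $n$. Hence there are vectors $v',v''=o(1)|v|$ with $M(\la)(v+v')+M(-\la)v''=0$. The function
\[
 y=Y(\la)(v+v')+Y(-\la)v''
\]
belongs to $\dom L$, and $(L-\la)y=-2\la Y(-\la)v''$. Now (i) follows from \eqref{eq:Ynorm}.

\textbf{(ii)} Let $y\in\dom L$ and $f=(L-\la)y$. Then $y=Yv+R^0f$ and $Mv=-UR^0f$. Lemma~\ref{lem:sector} gives
\begin{gather*}
 \dist(v,\ker T)\le c|Tv|\le o(1)|v|+ct^{-1/2}\|f\|,\\
 t^{-1/2}|v|\le c\bigl(\|y\|+t^{-1}\|f\|\bigr).
\end{gather*}
Therefore $\dist(y,\cE_t)\le o(1)\|y\|+ct^{-1}\|f\|$.

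By Lemma~\ref{lem:abstract}, the partial sums of \eqref{eq:exp} cannot converge strongly to the identity.
\end{proof}

\begin{remark}\label{rem:piece}
\rm Suppose that the arguments of the weights are only piecewise constant, with finitely many pieces. Then statement (c) of Theorem~\ref{th:1} still implies \eqref{eq:arg}. Indeed, cut $[0,1]$ at the jumps and rescale the pieces. We get a unitarily equivalent problem for a larger system satisfying \eqref{eq:arg}, whose BC include the continuity conditions. Let $\beta_k/|\beta_k|$ jump from $\omega$ to $\omega'\neq\omega$, and choose a generic $\la$ with $\Im(\la\omega)<0<\Im(\la\omega')$. The two columns of $T$ that correspond to the adjacent pieces of $y_k$ are supported in the same row. So $\det T=0$, and Proposition~\ref{prop:nec} applies.
\end{remark}

\section{Weights with variable arguments}\label{sec:arg}

Here only \eqref{eq:coef} and \eqref{eq:bc} are assumed. We use approximate eigenvectors concentrated near a maximum of the modulus of an exponential, as in \cite{Dav}. Since the coefficients are only summable, the location and the scale have to be selected with care. We also need the Tur\'an--Nazarov inequality \cite{Naz}: if $q(\xi)=\sum_{j=0}^N\gamma_je^{\zeta_j\xi}$ and $F\subset[0,1]$ has measure $|F|>0$, then
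\begin{equation}\label{eq:naz}
 \sup_{[0,1]}|q|\le e^{\max_j|\Re\zeta_j|}\,(c_0/|F|)^N\sup_F|q|,
\end{equation}
where $c_0$ is an absolute constant.

\begin{proposition}\label{prop:arg}
If the root vectors of $L$ form a Riesz basis with bounded parentheses, then \eqref{eq:arg} holds.
\end{proposition}

\begin{proof}
Let $\rank P_m\le N$, and suppose that the argument of $\beta_1$, say, is not constant. Fix a large number $A\ge2$. The constants $c$ below do not depend on $A$.

\emph{Step 1. Choice of the location and the scale.}
Put $r_j=\Re(ie^{i\theta}\rho_j)$, so that $|e_j(x,s,te^{i\theta})|=e^{t(r_j(x)-r_j(s))}$. For an open set of $\theta$, the derivative $r_1'$ takes both signs on sets of positive measure. For all but countably many $\theta$, it is nonzero a.e. Fix $\theta$ with both properties. Then $r_1$ has a local extremum at some $x_*\in(0,1)$ and is not constant on any interval.

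A segment $\cI\subset(0,1)$ will be called a \emph{bump} of index $j$, height $h$ and peak $p\in\cI$ if, for one of the signs,
\[
 0\le\pm(r_j(p)-r_j(x))\le h\quad\text{on }\cI,
\]
and the value $h$ is attained at both ends of $\cI$. Its \emph{length} is $|\cI|_j:=\int_\cI|\beta_j|\ge2h$. A bump contains bumps of all smaller heights with the same index and peak. Moreover, if $x_1<x<x_2$ and $\pm(r_j(x)-r_j(x_i))\ge h$ for $i=1,2$ with the same sign, then $[x_1,x_2]$ contains a bump of index $j$ and height $h$. In particular, every neighbourhood of $x_*$ contains a bump.

In Steps 1 and 2, distances are measured in the metric $\bigl|\int_x^{x'}\min_j|\beta_j|\bigr|$, which defines the usual topology. Given a bump $\cI$ of height $h$, write its length as $A^2\ell$, and let $V$ be its open $\ell$-neighbourhood. If $V$ contains a bump of any index with height $h/A$ and length $\le\ell$, replace $\cI$ by that bump and repeat. Each step divides the ratio of length to height by at least $A$. This ratio is at least $2$, so the process stops. The lengths decrease geometrically, so the distance from any point of any $V$ to the initial bump is at most the initial length.

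Starting close enough to $x_*$, we obtain a bump $\cI$ of index $k$, height $h$, peak $p$ and length $A^2\ell$ such that $\overline V\subset(0,1)$, $\int_V|Q|\le e^{-A}$, and
\begin{equation}\label{eq:nobump}
 V\ \text{contains no bump of height }1/t_0\text{ and length}\le\ell,\qquad t_0:=A/h .
\end{equation}
Replacing $\theta$ by $\theta+\pi$ if necessary, we assume that $r_k$ has a maximum on $\cI$ at $p$. Below $\la=te^{i\theta}$ with $t_0/2\le t\le t_0$.

\emph{Step 2. An a priori estimate.} We claim that
\begin{equation}\label{eq:local}
 \sup_\cI|y|\le c\bigl(\ell^{-1/2}\|y\|+\ell^{1/2}\|f\|\bigr),\qquad
 y\in\dom L_{\max},\quad f=(L_{\max}-\la)y .
\end{equation}
For $x\in V$ let $w(x)=\min\{\ell,\dist(x,\partial V)\}$. Given $x$ and $j$, consider the two segments adjacent to $x$ with $|\cdot|_j=w(x)/2$. They lie in $V$, and $w\ge w(x)/2$ on them. By \eqref{eq:nobump}, on one of them, say $\cJ$, we have $r_j(x)-r_j(s)\le1/t_0$, and hence $|e_j(x,s,\la)|\le e$. For $x'\in\cJ$,
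\[
 y_j(x)=e_j(x,x',\la)y_j(x')+\int_{x'}^xe_j(x,s,\la)\bigl(i\beta_jf_j-(Qy)_j\bigr)ds .
\]
Averaging over $x'\in\cJ$ with the weight $|\beta_j|$, we get
\[
 |y_j(x)|\le c\Bigl(w(x)^{-1/2}\|y\|+w(x)^{1/2}\|f\|+e^{-A}\sup_\cJ|y|\Bigr).
\]
So $m=\sup_Vw^{1/2}|y|$ satisfies $m\le c(\|y\|+\ell\|f\|+e^{-A}m)$. Since $w=\ell$ on $\cI$, this proves \eqref{eq:local} for large $A$.

Condition \eqref{eq:nobump} involves bumps of both signs. Therefore \eqref{eq:local} also holds for the expression $L^\top g=iB^{-1}(g'-Q^\top g)$, which is \eqref{eq:sys} with the coefficients $-B$, $-Q^\top$.

\emph{Step 3. Approximate eigenvectors.}
Let $\varphi_t=e_k(\cdot,p,\la)$ on $\cI$ and $\varphi_t=0$ elsewhere. We regard $\varphi_t$ as an element of the $k$th summand of $\fH$. Then $|\varphi_t|\le1$, $\|\varphi_t\|\le A\ell^{1/2}$, and $|\varphi_t|\le e^{-A/2}$ at the ends of $\cI$.

The bilinear form $\langle f,g\rangle=\sum_j\int\beta_jf_jg_j$ identifies $\fH$ isometrically with its dual. Suppose that $\langle(L-\la)y,g\rangle=\langle y,u\rangle$ for all $y\in\dom L$. By the usual description of the adjoint of the minimal operator, $g$ is absolutely continuous and $u=(L^\top-\la)g$. Integration by parts gives
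\[
 \langle\varphi_t,u\rangle=i\varphi_tg_k\big|_{\partial\cI}-i\int_\cI\varphi_t\,(Q^\top g)_k .
\]
By Step 2, $|\langle\varphi_t,u\rangle|\le ce^{-A/2}(\ell^{-1/2}\|g\|+\ell^{1/2}\|u\|)$. We apply the Hahn--Banach theorem to the point $(\varphi_t,0)$ and the graph of $L-\la$. It yields $y_t\in\dom L$ with
\begin{equation}\label{eq:yt}
 \ell^{-1/2}\|y_t-\varphi_t\|+\ell^{1/2}\|(L-\la)y_t\|\le ce^{-A/2}.
\end{equation}
In particular, $\|y_t\|\le2A\ell^{1/2}$.

Let $\cI_0\subset\cI$ be a bump of index $k$, height $1/t_0$ and peak $p$. Then $e^{-1}\le|\varphi_t|\le1$ on $\cI_0$, and $|\cI_0|_k>\ell$ by \eqref{eq:nobump}. Let $S=\sum\eps_mP_m$ with $|\eps_m|\le1$. Put $z=Sy_t$ and $f=(L-\la)z=S(L-\la)y_t$. By \eqref{eq:unc}, \eqref{eq:yt} and \eqref{eq:local},
\[
 \|f\|\le c\ell^{-1/2}e^{-A/2},\qquad\sup_\cI|z|\le cA .
\]
Integrating $(z_k/\varphi_t)'=(i\beta_kf_k-(Qz)_k)/\varphi_t$, we find
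\begin{equation}\label{eq:prop}
 |z_k(x)-\varphi_t(x)z_k(p)|\le cAe^{-A/2},\qquad x\in\cI_0 .
\end{equation}
The $\eps_m$ are arbitrary, so this gives
\begin{equation}\label{eq:l1}
 \sum_m\bigl|(P_my_t)_k(x)-\varphi_t(x)(P_my_t)_k(p)\bigr|\le cAe^{-A/2},\qquad x\in\cI_0 .
\end{equation}

\emph{Step 4. Use of the bound on the parentheses.}
Let $b=\max_{\cI_0}|\rho_k-\rho_k(p)|\ge1/t_0$. For $\xi\in[0,1]$ put $t=t_0-\xi/(2b)\in[t_0/2,t_0]$. On $\cI_0$,
\[
 \varphi_t=\varphi_{t_0}e^{\xi\zeta},\qquad
 \zeta(x):=-ie^{i\theta}\,\frac{\rho_k(x)-\rho_k(p)}{2b},\qquad\max_{\cI_0}|\zeta|=\frac12 .
\]
Choose $x_0,\dots,x_N\in\cI_0$ with $|\zeta(x_j)|=j/(2N)$. Since $\rank P_m\le N$, there are numbers $\gamma_{mj}$ with $\max_j|\gamma_{mj}|=1$ such that
\[
 \sum_{j=0}^N\gamma_{mj}\,z_k(x_j)/\varphi_{t_0}(x_j)=0\qquad\text{for all }z\in\ran P_m .
\]
Put $q_m(\xi)=\sum_j\gamma_{mj}e^{\xi\zeta(x_j)}$. Then \eqref{eq:l1} implies
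\begin{equation}\label{eq:qm}
 \sum_m|q_m(\xi)|\,|(P_my_t)_k(p)|\le cAe^{-A/2}.
\end{equation}
The exponents $\zeta(x_j)$ are bounded and $1/(2N)$-separated. By compactness, $\sup_{[0,1]}|q_m|\ge1/c$. So by \eqref{eq:naz}, the set $F_m=\{\xi\in[0,1]:|q_m(\xi)|<e^{-A/4}\}$ has measure at most $ce^{-A/(4N)}$.

Let $S_\xi=\sum_{m:\,\xi\in F_m}P_m$ and $z=(I-S_\xi)y_t$. The series for $z$ converges in the graph norm, hence uniformly on $\cI$. By \eqref{eq:qm}, $|z_k(p)|\le cAe^{-A/4}$. By \eqref{eq:prop}, the same bound holds for $z_k$ on all of $\cI_0$. Define $\psi\in\fH$ by
\[
 (f,\psi)=\frac1{|\cI_0|_k}\int_{\cI_0}\frac{f_k}{\varphi_{t_0}}\,|\beta_k|\,dx .
\]
Then $\|\psi\|\le e\ell^{-1/2}$, and
\begin{gather*}
 |(\varphi_t,\psi)-1|\le e^{1/2}-1<\tfrac23,\\
 |(y_t-\varphi_t,\psi)|+|(z,\psi)|\le cAe^{-A/4}.
\end{gather*}
For large $A$ it follows that $|(S_\xi y_t,\psi)|\ge1/4$. Therefore $\|S_\xi^*\psi\|\ge\ell^{-1/2}/(8A)$ for every $\xi\in[0,1]$. Using \eqref{eq:unc}, we obtain
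\[
 \frac1{64A^2\ell}\le\int_0^1\|S_\xi^*\psi\|^2d\xi\le c\sum_m|F_m|\,\|P_m^*\psi\|^2\le\frac{c\,e^{-A/(4N)}}{\ell}.
\]
This is impossible for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Proposition~\ref{prop:suff} shows that (b) implies (a). Statement (a) implies (c) trivially, and it implies \eqref{eq:arg} by Proposition~\ref{prop:arg}. By Proposition~\ref{prop:nec}, (c) and \eqref{eq:arg} together imply (b).
\end{proof}

\section{The Riesz basis property without parentheses}\label{sec:riesz}

\subsection{The criterion}
Let $P_{\{\mu\}}$ be the Riesz projection of an eigenvalue $\mu$. Put $W(x,\la)=\Phi(x,\la)\cU(\la)^{-1}$. This is the matrix solution with $U(W)=I$, and $W(0,\cdot)=\cU^{-1}$. In a half-strip,
\begin{equation}\label{eq:W}
 W=YM^{-1},\qquad M^{-1}=\Gamma W=\Pi W(0,\cdot)+(I-\Pi)W(1,\cdot).
\end{equation}

\begin{lemma}\label{lem:pp}
Let the BC be regular. For large eigenvalues $\mu\in\Omega$,
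\[
 \|P_{\{\mu\}}\|\asymp[M^{-1}]_\mu\asymp[\cU^{-1}]_\mu,\qquad[W(1,\cdot)]_\mu\le c[\cU^{-1}]_\mu .
\]
\end{lemma}

\begin{proof}
The poles of $M^{-1}$ have order at most $N$ and stay away from $\partial\Omega$. So multiplication by a function that is bounded and analytic in $\Omega$ increases $[\,\cdot\,]_\mu$ by at most a constant factor. By \eqref{eq:res} and \eqref{eq:W}, each of $\|P_{\{\mu\}}\|$, $[\cU^{-1}]_\mu$ and $[W(1,\cdot)]_\mu$ is at most $c[M^{-1}]_\mu$.

Let $\mu\in\cR_m$ and $\nu\in\partial\cR_m$. Then $\|W(\cdot,\nu)\|_\infty\le c$. The columns of $W(\la)-W(\nu)$ lie in $\dom L$, so $W(\la)=W(\nu)+(\la-\nu)R(\la)W(\nu)$. Hence the coefficient of $(\la-\mu)^{-j}$ in $W$ equals
\[
 -(L-\mu)^{j-1}(L-\nu)P_m\cdot P_{\{\mu\}}W(\nu).
\]
The first factor is the integral \eqref{eq:Pm} with the extra multiplier $-(\la-\mu)^{j-1}(\la-\nu)$. For $j\le N$ it is uniformly bounded from $\fH$ to $C$. Applying $\Gamma$, we get $[M^{-1}]_\mu\le c\|P_{\{\mu\}}\|$.

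It remains to estimate $[M^{-1}]_\mu$ by $[\cU^{-1}]_\mu$. We have $\Pi M^{-1}=\Pi\cU^{-1}$, and $U(W)=I$ gives
\[
 DY(1,\la)(I-\Pi)M^{-1}=I-C\cU^{-1}-DY(1,\la)\Pi\cU^{-1}.
\]
By Lemma~\ref{lem:strip}(i), $DY(1,\la)(I-\Pi)\to D(I-\Pi)$. The columns of $D$ with indices in $J_-$ are linearly independent, by \eqref{eq:reg} in an adjacent sector. So for large $\la$ the map $DY(1,\la)$ has a bounded analytic left inverse on $\ran(I-\Pi)$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Regularity is necessary by Proposition~\ref{prop:nec}, so assume it. The Riesz basis property implies $\sup_\mu\|P_{\{\mu\}}\|<\infty$. Conversely, under this bound, for the parentheses of Proposition~\ref{prop:suff} we have
\[
 \sum_\mu|(P_{\{\mu\}}f,g)|\le c\sum_m\|P_mf\|\,\|P_m^*g\|\le c\|f\|\|g\| .
\]
So $\sum_\mu P_{\{\mu\}}f$ converges unconditionally, and its sum is $f$. It remains to apply Lemma~\ref{lem:pp}.
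\end{proof}

\subsection{Strictly regular boundary conditions}

\begin{proof}[Proof of Theorem~\ref{th:3}(i)]
Let $M_0=U(E)$ be the matrix $M$ for $Q=0$. By Lemma~\ref{lem:strip}(i), $M-M_0\to0$ in each half-strip. So the translates of $\det M$ and of $\det M_0$ have the same limit functions. By Hurwitz's theorem, the eigenvalues are asymptotically separated if and only if none of the limit functions has a multiple zero. Hence the eigenvalues of $L(Q)$ are asymptotically separated together with those of $L(0)$.

By Lemma~\ref{lem:boxes}(ii), $M^{-1}$ is then uniformly bounded on circles of a fixed small radius around the large eigenvalues. Thus $[M^{-1}]_\mu$ is bounded, and Lemma~\ref{lem:pp} and Theorem~\ref{th:2} apply.
\end{proof}

\subsection{Boundary conditions that are not strictly regular}
We split a multiple eigenvalue so that the Riesz projections become large. In finite dimensions this effect is classical \cite[Section II.1]{Kato}. Three lemmas are needed.

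\begin{lemma}\label{lem:semi}
Let $F_m=N_m/\delta_m$, where $N_m\to N_\infty$ and $\delta_m\to\delta\not\equiv0$ are analytic functions converging uniformly near $\mu$. Let $\delta$ have a zero of order $p$ at $\mu$. If $[F_m]_\nu\le K$ for all $m$ and all $\nu$ near $\mu$, then $[N_\infty/\delta]_\mu\le pK$.
\end{lemma}

\begin{proof}
The coefficient of $(\la-\mu)^{-j}$ in $N_\infty/\delta$ is the limit of the sum of the residues of $(\la-\mu)^{j-1}F_m$ at the poles $\nu$ that tend to $\mu$. There are at most $p$ such poles. Each residue differs by $o(1)$ from the coefficient of $(\la-\nu)^{-j}$ in $F_m$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $B$ be non-scalar, $Q\in\cQ$ and $\eps>0$. For every $G$ in some neighbourhood of $I$ in $SL_n(\bC)$ there are $V_m\in\cQ$ with $\|V_m\|_1<\eps$ such that
\[
 \Phi(1,\la;Q+V_m)\to G\,\Phi(1,\la;Q)\quad\text{locally uniformly in }\la .
\]
\end{lemma}

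\begin{proof}
Let $x_0\in(0,1]$ be the least number such that $B$ is scalar on $(x_0,1)$. Potentials from $\cQ$ vanish on that interval, so the transfer matrix across it is scalar.

Call $j,k$ adjacent if the set $\{\beta_j\ne\beta_k\}$ meets every left neighbourhood of $x_0$ in positive measure. Non-adjacency is an equivalence relation with at least two classes. Let $\mathsf E_{jk}$ be the matrix units. If $j\ne k$ are not adjacent, some $l$ is adjacent to both, and $I+s^2\mathsf E_{jk}$ is the commutator of $I+s\mathsf E_{jl}$ and $I+s\mathsf E_{lk}$. Together with Gaussian elimination, this shows that every $G\in SL_n(\bC)$ close to $I$ is a product of matrices $I+s_i\mathsf E_{j_ik_i}$ with $j_i,k_i$ adjacent and $\sum|s_i|<\eps$.

Choose sets $F_i\subset(x_0-1/m,x_0)\cap\{\beta_{j_i}\ne\beta_{k_i}\}$ of positive measure. We take them in disjoint intervals, arranged in the order in which the factors act. Put $V_m=-s_i|F_i|^{-1}\mathsf E_{j_ik_i}$ on $F_i$, and $V_m=0$ elsewhere. The equation $y'+V_my=0$ has transfer matrix $G$ across $(x_0-1/m,x_0)$. The $L^1$-norms of $B$ and $Q$ on this interval tend to zero, so Gronwall's inequality completes the proof.
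\end{proof}

\begin{lemma}\label{lem:split}
Let the BC be regular, and let $\Pi,J_\pm,J_0$ correspond to a half-strip. Let $Z(z)$ be the diagonal matrix with entries $0$ for $k\in J_+$, $1$ for $k\in J_-$, and $c_ke^{i\rho_k(1)z}$ with $c_k\ne0$ for $k\in J_0$. Put
\[
 \cM_G(z)=C\Pi+DGZ(z).
\]
If $\det\cM_I$ has a zero of finite order $p\ge2$ at $z=0$, then $[\cM_G^{-1}]_z$ is unbounded in every neighbourhood of $(I,0)$ in $SL_n(\bC)\times\bC$.
\end{lemma}

\begin{proof}
Suppose it is bounded. Near $(I,0)$ each $\cM_G^{-1}$ has at most $p$ poles, of order at most $p$. So the principal parts of $F_G:=Z\cM_G^{-1}D$ are bounded as well. Write $\cM=\cM_I$ and $F=F_I$. Then
\begin{equation}\label{eq:FG}
 F_G=F-F\,(G-I)\,F_G .
\end{equation}

Condition \eqref{eq:reg} in an adjacent sector shows that $\rank(C\Pi\ \ D)=n$, and that the columns of $C$ with indices in $J_+$ are linearly independent. Hence $\rank(\cM(0)\ \ D)=n$ and $\ker\cM(0)\cap\ker Z(0)=\{0\}$. So there are matrices $H_j$, analytic near $0$, with $H_1\cM+H_2Z=I$ and $\cM H_3+DH_4=I$. It follows that
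\[
 \cM^{-1}=H_1+H_2ZH_3+H_2FH_4 .
\]
If $F$ had at most a simple pole with residue of rank $\le1$, then $\det\cM^{-1}$ would have at most a simple pole. Since $p\ge2$, two cases remain.

\emph{Case 1: $F$ has a pole of order $q\ge2$.} We first show that its leading coefficient $F_{-q}$ is not a multiple of $I$. Otherwise $D$ and $Z$ are invertible, and $F^{-1}=I+D^{-1}C\Pi Z^{-1}=O(z^2)$. Then $D^{-1}C\Pi Z(0)^{-1}=-I$, and $0=(F^{-1})'(0)=Z'(0)Z(0)^{-1}$. This is false because $J_0\ne\varnothing$.

Hence there are vectors $u,v$ with $v^*u=0$ and $v^*F_{-q}u\ne0$. Put $\phi=v^*Fu$ and $G=I+suv^*\in SL_n(\bC)$. By \eqref{eq:FG}, $v^*F_Gu=1/(s+1/\phi)$. For small $z_0\ne0$ take $s=-1/\phi(z_0)$. The residue at $z_0$ is $1/(1/\phi)'(z_0)$. As $z_0\to0$, it tends to infinity while $s\to0$. This is a contradiction.

\emph{Case 2: $F$ has a simple pole with residue $F_{-1}$ of rank $\ge2$.} Choose $n\times2$ matrices $u,v$ with $v^*F_{-1}u=I_2$. Let $\mathcal X$ be the space of $2\times2$ matrices $X$ with $\tr X=\tr(Xv^*u)=0$. For $X\in\mathcal X$ put $G=\exp(s\,uXv^*)\in SL_n(\bC)$. By \eqref{eq:FG}, as $s\to0$,
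\[
 s\,v^*F_G(s\zeta)u\to v^*(\zeta+F_{-1}uXv^*)^{-1}F_{-1}u=(\zeta+X)^{-1},
\]
locally uniformly in $\zeta\notin\{0\}\cup\sigma(-X)$.

Let $X$ have eigenvalues $\pm\zeta_0\ne0$, and integrate over a small circle around $-\zeta_0$. The spectral projection $\frac12(I_2+X/\zeta_0)$ is then a limit of sums of at most $p$ residues of $v^*F_Gu$. So $|X/\zeta_0|$ is bounded by a constant independent of $X$.

On the other hand, $\det$ is a nondegenerate quadratic form on the three-dimensional space of traceless matrices, and $\dim\mathcal X\ge2$. So this form has a nontrivial zero in $\mathcal X$ but does not vanish identically there. Hence $|X/\zeta_0|=|X|/|\det X|^{1/2}$ is unbounded on $\mathcal X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}(ii)]
For non-regular BC the set in question is empty. So let the BC be regular but not strictly regular. Let $\cQ_K$ be the set of $Q\in\cQ$ such that $[W(0,\cdot)]_\mu+[W(1,\cdot)]_\mu\le K$ for all $\mu$. By Theorem~\ref{th:2} and Lemma~\ref{lem:pp}, the set in question is contained in $\bigcup_{K\in\mathbb N}\cQ_K$. We show that each $\cQ_K$ is nowhere dense.

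Suppose that $\cQ_K$ is dense in a ball with centre $Q$. Let $\Phi$ and $Y$ correspond to $Q$. For $G\in SL_n(\bC)$ close to $I$, the BC with matrices $C,DG$ are regular. So $\cU_G=C+DG\Phi(1,\cdot)$ has a determinant that is not identically zero. Let $p_G(\mu)$ be the order of its zero at $\mu$.

By Lemma~\ref{lem:G} and the continuous dependence of $\Phi$ on the potential, $G\Phi(1,\cdot)$ is a locally uniform limit of matrices $\Phi(1,\cdot\,;Q_m)$ with $Q_m\in\cQ_K$. By Lemma~\ref{lem:semi}, both $[\cU_G^{-1}]_\mu$ and $[G\Phi(1,\cdot)\cU_G^{-1}]_\mu$ are at most $Kp_G(\mu)$. Apply \eqref{eq:W} to the new BC. We find that $M_G=CY(0,\cdot)+DGY(1,\cdot)$ satisfies
\begin{equation}\label{eq:MG}
 [M_G^{-1}]_\mu\le c\,p_G(\mu)
\end{equation}
in every half-strip, with $c$ independent of $G$ and $\mu$.

Since the BC are not strictly regular, in some half-strip there are points $\nu_m\to\infty$ with at least two eigenvalues of $L(0)$, counting multiplicity, at distance $o(1)$ from $\nu_m$. Pass to a subsequence along which $e^{i\nu_m\rho_k(1)}\to c_k\ne0$ for $k\in J_0$. By Lemma~\ref{lem:strip}(i), for small $z$,
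\[
 Y(0,\nu_m+z)\to\Pi,\qquad Y(1,\nu_m+z)\to Z(z),
\]
with $Z$ as in Lemma~\ref{lem:split}. Thus $M_G(\nu_m+z)\to\cM_G(z)$, and also $M_0(\nu_m+z)\to\cM_I(z)$.

By Lemma~\ref{lem:boxes}(i) and Hurwitz's theorem, $\det\cM_I$ has a zero of finite order $p\ge2$ at $0$. For $G$ close to $I$, the function $\det\cM_G$ has exactly $p$ zeros in a fixed small disc. So does $\det M_G(\nu_m+\cdot)$ for large $m$. Now \eqref{eq:MG} and Lemma~\ref{lem:semi} give $[\cM_G^{-1}]_z\le cp^2$ for all $(G,z)$ near $(I,0)$. This contradicts Lemma~\ref{lem:split}.
\end{proof}

Corollary~\ref{cor:22} follows from Theorem~\ref{th:3} and Baire's theorem.

\begin{remark}
\rm \textbf{(i)} Scalar $B$ is a true exception in Theorem~\ref{th:3}(ii). In that case $\cQ=\{0\}$ and $\cU(\la)=C+e^{i\la\rho_1(1)}D$ is periodic. By Theorem~\ref{th:2}, all regular BC then give the Riesz basis property.

\textbf{(ii)} For the periodic-type $2\times2$ Dirac problem, Makin \cite{Mak19} showed that the potentials with the Riesz basis property and those without it are both dense. By Theorem~\ref{th:3}(ii), the latter are generic.

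\textbf{(iii)} The condition in Corollary~\ref{cor:22} can be made explicit for irrational $b_1/b_2$. In the normal form of \cite{LM16}, regular BC read
\[
 y_1(0)+by_2(0)+ay_1(1)=dy_2(0)+cy_1(1)+y_2(1)=0,\qquad ad\neq bc .
\]
For $Q=0$ we have $\Delta=(1+az_1)(d+z_2)-bcz_1$ with $z_j=e^{ib_j\la}$. By Kronecker's theorem, the limits of real translates of $\Delta$ are obtained by multiplying $z_1,z_2$ by arbitrary unimodular constants. Strict regularity means that none of these limits has a multiple zero. Equivalently, the system
\[
 (1+az_1)(d+z_2)=bcz_1,\qquad b_2z_2(1+az_1)=b_1(d+z_2)
\]
has no solution with $z_1z_2\ne0$ and $|z_1|^{b_2}=|z_2|^{b_1}$.

Periodic BC are not strictly regular for any $b_1,b_2$, as noted in \cite{LM21}. So the periodic problem lacks the Riesz basis property for a generic $Q$. In particular, the periodic case of Corollary~1.2 in the 2015 preprint version of \cite{LM16} does not hold.
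\end{remark}

\section{Application to ordinary differential operators}\label{sec:ode}

Let $n\ge2$, and let $\mathcal L$ be the operator in $L^2[0,1]$ generated by the expression
\[
 l(y)=(-i)^ny^{(n)}+\sum_{j=0}^{n-2}q_jy^{(j)},\qquad q_j\in L^1[0,1],
\]
and $n$ linearly independent two-point BC. As in \cite[\S4]{Nai}, we normalize them as
\[
 U_j(y)=\alpha_jy^{(k_j)}(0)+\gamma_jy^{(k_j)}(1)+\text{lower order terms}=0,
\]
with linearly independent leading forms. Let $\omega_k=e^{2\pi ik/n}$. The BC are \emph{Birkhoff regular} if, for every $\varrho\notin\Sigma$, the matrix $T$ with entries
\[
 T_{jk}=\alpha_j\omega_k^{k_j}\quad\text{if }\Im(\varrho\omega_k)>0,\qquad
 T_{jk}=\gamma_j\omega_k^{k_j}\quad\text{if }\Im(\varrho\omega_k)<0
\]
is invertible. Bases with parentheses are defined by \eqref{eq:exp}, as before.

\begin{theorem}\label{th:ode}
The root functions of $\mathcal L$ form a basis with parentheses in $L^2[0,1]$ if and only if the BC are Birkhoff regular.
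\end{theorem}

\begin{proof}
Sufficiency is Shkalikov's theorem \cite{Shk79}, which gives even a Riesz basis with parentheses.

Let $\det T=0$ on a ray $\varrho=te^{i\theta}\notin\Sigma$, and put $\la=\varrho^n$. Define $u=(u_k)$ by
\[
 y^{(j)}=(i\varrho)^j\sum_k\omega_k^ju_k,\qquad j=0,\dots,n-1 .
\]
The equation $l(y)-\la y=f$ becomes
\[
 -iB^{-1}(u'+Q_\varrho u)-\varrho u=\frac{f}{n\varrho^{n-1}}\,(1,\dots,1)^\top,
\]
where $B=\diag(\omega_k)$ and $|Q_\varrho|\le c\sum|q_j|$ for $t\ge1$. Also,
\[
 (i\varrho)^{-k_j}U_j(y)=\sum_k\omega_k^{k_j}\bigl(\alpha_ju_k(0)+\gamma_ju_k(1)\bigr)+O(t^{-1})\|u\|_\infty .
\]
Let $\widetilde U(y)$ be the vector of these rescaled forms.

By Lemma~\ref{lem:sector}, every solution has the form $y=\cY(\varrho)v+y_f$, where $\cY(\varrho)v=\sum_k(Y(\varrho)v)_k$ and
\[
 \|y_f\|\le ct^{-n}\|f\|,\qquad|\widetilde U(y_f)|\le ct^{1/2-n}\|f\|,\qquad
 \widetilde U(\cY v)=Tv+o(1)|v| .
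\]
Moreover, $\cY v=\sum_kv_ke^{i\varrho\omega_k(x-a_k)}+o(t^{-1/2})|v|$ in $L^2$. The Gram matrix of these exponentials, multiplied by $t$, tends to the direct sum of two Gram matrices of distinct exponentials on a half-line. Hence $\|\cY v\|\asymp t^{-1/2}|v|$ (cf.\ the almost orthogonality in \cite{Min}). The spaces $\cE_t=\cY(\varrho)\ker T$ depend continuously on $t$. They satisfy condition (ii) of Lemma~\ref{lem:abstract} with $|\la_t|=t^n$, exactly as in the proof of Proposition~\ref{prop:nec}.

To verify condition (i), consider the $k$th entry of the row $\cY(m\varrho)$, for $m=1,\dots,n$. Its rescaled Cauchy data $((i\varrho)^{-j}y^{(j)})_{j=0}^{n-1}$ tend to $((m\omega_k)^j)_{j=0}^{n-1}$ at the endpoint $a_k$, and to zero at the other endpoint. Both values of $a_k$ occur, because $\sum_k\omega_k=0$. By Vandermonde's formula, these limit data span $\bC^{2n}$. The leading forms have rank $n$. Hence, for $v\in\ker T$, there are vectors $v_m=o(1)|v|$ such that
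\[
 y=\cY(\varrho)v+\sum_{m=1}^n\cY(m\varrho)v_m\in\dom\mathcal L .
\]
Then $\|y-\cY(\varrho)v\|+t^{-n}\|(\mathcal L-\la)y\|=o(t^{-1/2})|v|$, which is (i). Lemma~\ref{lem:abstract} completes the proof.
\end{proof}

\begin{remark}
\rm In particular, the root functions of a Sturm--Liouville operator with irregular or degenerate BC never form an unconditional basis. This includes the potentials with unbounded multiplicities discussed in \cite[Section 5.3]{Mak15}.
\end{remark}

\end{document}
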